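\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\ple}{\preccurlyeq}

\title{An Elementary Proof of the Rosenthal--Burkholder Inequality\\
under the Spectral Norm for Matrix Martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the Rosenthal--Burkholder inequality of Peng, Xin and Zhang for the spectral norm of matrix martingales, including its rectangular, dimension-free and infinite-dimensional forms. We clip the increments at a predictable level, subtract a drift, and follow one polynomial trace potential. The argument uses no decoupling, symmetrization or good $\lambda$ inequality. It also uses no earlier matrix concentration inequality, and neither Lieb's concavity theorem nor the Golden--Thompson inequality. The constants improve from $87$ and $50$ to $8$ and $8$, and the dimension-free form no longer needs an almost sure bound on the quadratic variation. As an application, we recover the matrix Rosenthal inequality for uniformly geometrically ergodic Markov chains.
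\end{abstract}

\section{Introduction}

Moment bounds for the spectral norm of a matrix martingale are a basic tool for dependent data, especially when the increments are unbounded and the conditional variance is random. For scalar and Hilbert space-valued martingales, the standard bound is the Rosenthal--Burkholder inequality, whose dependence on the moment order is well understood \cite{burkholder,hitczenko,pinelis}. Peng, Xin and Zhang \cite[Theorem~2.1]{pxz} proved its matrix counterpart. For a $d\times d$ self-adjoint martingale $(M_k)$ with differences $X_k$ and predictable quadratic variation $\qv{M}$, and for $p\ge2$, it reads
\begin{equation}\label{eq:pxz}
\Big\|\sup_k\|M_k\|\Big\|_p
\le C_1\sqrt{p\vee\log d}\,\Big\|\|\qv{M}_\infty\|^{1/2}\Big\|_p
+C_2\,(p\vee\log d)\Big\|\sup_k\|X_k\|\Big\|_p .
\end{equation}
They also replace $d$ by an effective rank when $\qv{M}_\infty$ has a deterministic upper bound. Their results on continuous martingales and Markov chains are built on \eqref{eq:pxz}.

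Their proof starts from the matrix Bennett inequality, a consequence of Lieb's concavity theorem. It derives a good $\lambda$ inequality for conditionally symmetric martingales and integrates it. The symmetry assumption is then removed by means of a decoupled tangent sequence and a further symmetrization.

We give a direct proof, based on the scalar inequality
\[
(x_+^q)''\le \frac1u\,(x_+^q)'+q(qu)^{q-2},\qquad q\ge3,\quad u>0 .
\]
Consider the potential $\Tr A_+^q$ and a centered increment of $A$ with norm at most $u$ and variance $V$. The inequality shows that a drift $-V/u$ absorbs the second-order term of the potential, up to an error $q(qu)^{q-2}\Tr V$. This error does not involve $A$ or the dimension. Moreover, the potential does not involve $u$, so $u$ may grow along the path at no cost. Unbounded increments and random variance are therefore handled in a single pass, with no extrapolation from the bounded case.

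\paragraph{Related Work}
For independent summands, inequalities of the form \eqref{eq:pxz} appear in \cite{cgt} and, with an effective rank, in \cite{jmsw}. Dirksen and Maly \cite{dm} treated martingales, with a weaker dependence on $p$. Ma\^itre \cite{maitre} proved the analogue of \eqref{eq:pxz} for Brownian stochastic integrals, using a matrix Freedman inequality and a good $\lambda$ inequality. Recently, Jiao, Os\k{e}kowski, Wu and Zuo \cite{jowz} obtained the optimal order $p/\log p$ in the noncommutative Burkholder inequality, from the triple Golden--Thompson inequality and a dyadic localization. That result concerns tracial $L^p$ norms and does not give the factor $\sqrt p$ on the variance. We know of no earlier proof of the full statement of \cite[Theorem~2.1]{pxz} other than the original one.

Several of our ingredients have precedents. Subtracting the variance inside a trace function is the basis of the matrix Freedman inequalities of Oliveira \cite{oliveira} and Tropp \cite{tropp}. Adjusting that function by a linear term, so that a trace replaces the dimension, is an idea of Hsu, Kakade and Zhang \cite{hkz}; see also Minsker \cite{minsker}. These works use exponential potentials. Our derivative estimate \eqref{eq:derivative} is an infinitesimal relative of the mean value trace inequalities in \cite{mackey,pmt}. Truncation at the running maximum of the increments goes back to Davis \cite{davis}. Clipping with a telescoping error \cite{cutkosky} and scales tuned to the data seen so far \cite{acg} are familiar in online learning. Our last step is Lenglart's domination inequality \cite{lenglart}, whose short proof we include.

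\paragraph{Notation}
We write $\HH^d$ for the self-adjoint $d\times d$ matrices, $\ple$ for the semidefinite order, $\|\cdot\|$ for the spectral or Euclidean norm, and $\|\cdot\|_p$ for the $L^p$ norm of a real random variable. Minimum and maximum are $\wedge$ and $\vee$, and $x_+=x\vee0$. Scalar functions act on $\HH^d$ through the eigenvalues; this defines, for example, $A_+^q$ and $A\wedge u$. The symbol $\lesssim$ hides a universal constant.

\paragraph{Organization}
Section~\ref{sec:main} states the martingale inequality, and Section~\ref{sec:app} states its application to Markov chains. The whole proof of the martingale inequality is in Section~\ref{sec:proof-mart}. The application is proved in Section~\ref{sec:proof-markov}, and Section~\ref{sec:end} contains closing remarks.

\section{Main Results}\label{sec:main}

Let $(M_k)_{k\ge0}$ be an $\HH^d$-valued martingale for a filtration $(\cF_k)_{k\ge0}$, with $M_0=0$. Write $\E_k=\E[\,\cdot\mid\cF_k]$, $X_k=M_k-M_{k-1}$ and $\qv{M}_k=\sum_{j=1}^k\E_{j-1}X_j^2$.

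\begin{theorem}[Rosenthal--Burkholder Inequality]\label{thm:main}
Let $p\ge2$, and let $\sigma,b\ge0$ and $\rho\ge1$ be real numbers such that
\begin{equation}\label{eq:hyp}
\Big\|\|\qv{M}_\infty\|^{1/2}\Big\|_p\le\sigma,\qquad
\Big\|\sup_k\|X_k\|\Big\|_p\le b,\qquad
\big\|\Tr\qv{M}_\infty\big\|_{p/2}\le\rho\sigma^2 .
\end{equation}
Then
\begin{equation}\label{eq:main}
\Big\|\sup_k\|M_k\|\Big\|_p\le 8\sqrt{p\vee\log\rho}\;\sigma+8\,(p\vee\log\rho)\,b .
\end{equation}
The same holds for martingales of bounded self-adjoint operators on a separable Hilbert space.
\end{theorem}

For $\rho=d$, the third condition in \eqref{eq:hyp} follows from the first. Hence \eqref{eq:pxz} holds with $C_1=C_2=8$. The extensions in \cite{pxz} correspond to other values of $\rho$.

\textit{Rectangular Case:} For a $d_1\times d_2$ matrix martingale $(W_k)$ with $W_0=0$ and differences $D_k$, put
\[
V^{(1)}=\sum_k\E_{k-1}D_kD_k^*,\qquad V^{(2)}=\sum_k\E_{k-1}D_k^*D_k,\qquad
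\|\qv{W}_\infty\|=\|V^{(1)}\|\vee\|V^{(2)}\| .
\]

\textit{Dimension-Free:} The effective rank of a nonzero $\Upsilon\succcurlyeq0$ is $r(\Upsilon)=\Tr\Upsilon/\|\Upsilon\|$.

\begin{corollary}\label{cor:ext}
Let $p\ge2$. Take $\sigma=\big\|\|\qv{M}_\infty\|^{1/2}\big\|_p$ and $b=\big\|\sup_k\|X_k\|\big\|_p$, with $W,D$ in place of $M,X$ in the rectangular case. Suppose that both are finite and that the martingale is not zero.
\begin{enumerate}[(a)]
\item \textit{Rectangular Matrix:} Inequality \eqref{eq:main} holds for $W$ with $\rho=d_1+d_2$.
\item \textit{Dimension-Free:} If $\qv{M}_\infty\ple\Upsilon$ almost surely for a deterministic $\Upsilon$, then \eqref{eq:main} holds with $\rho=2r(\Upsilon\wedge\sigma^2)$. If $V^{(i)}\ple\Upsilon_i$ almost surely for deterministic $\Upsilon_1,\Upsilon_2$, then it holds for $W$ with $\rho=2(r_1+r_2)$, where $r_i=r(\Upsilon_i\wedge\sigma^2)$. Both statements remain true for operators between separable Hilbert spaces.
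\end{enumerate}
\end{corollary}

\paragraph{Discussion}
These statements contain every assertion of \cite[Theorem~2.1]{pxz}. The constants there are $(87,50)$, or $(64,28)$ when $p\ge117$. In the dimension-free part, the right-hand side is doubled and $d$ is replaced by $e\,r(\Upsilon\wedge\sigma^2)$, or by $\tilde d=2(r_1\vee r_2)$ for rectangular matrices. In the first case our $\rho$ is smaller. In the second, $\rho\le2\tilde d$ gives $p\vee\log\rho\le2(p\vee\log\tilde d)$, which the doubling covers.

Theorem~\ref{thm:main} is also more general, since it asks only for a moment of $\Tr\qv{M}_\infty$. For example, the dilation of a Hilbert space-valued martingale always satisfies the trace condition with $\rho=2$. We thus recover the Hilbert space inequality with factors $\sqrt p$ and $p$ \cite[Theorem~4.1]{pinelis}, with no logarithm and no boundedness assumption.

\section{Applications}\label{sec:app}

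Let $(Z_k)_{k\ge0}$ be a Markov chain with kernel $Q$ and stationary distribution $\mu$. Assume that it is uniformly geometrically ergodic with mixing time $t\in\{1,2,\dots\}$, that is,
\begin{equation}\label{eq:mix}
\sup_z\|Q^k(z,\cdot)-\mu\|_{\mathrm{TV}}\le2\cdot4^{-\lfloor k/t\rfloor},\qquad k\ge0,
\end{equation}
where $\|\nu\|_{\mathrm{TV}}$ is the total mass of $|\nu|$. For a bounded measurable $\HH^d$-valued function $F$ with $\mu(F)=0$, define the partial sums and the long-run variance by
\[
S_k=\sum_{j=0}^{k-1}F(Z_j),\qquad
\Sigma=\mu(F^2)+\sum_{k\ge1}\mu\big(F\,Q^kF+(Q^kF)F\big).
\]

\begin{theorem}[{Rosenthal Inequality for Markov Chains, from \cite[Theorem~2.3]{pxz}}]\label{thm:markov}
For every initial distribution, $p\ge2$ and $n\ge1$,
\[
\Big\|\max_{k\le n}\|S_k\|\Big\|_p\lesssim\sqrt{(p\vee\log d)\,n\|\Sigma\|}+(p\vee\log d)\,t\,\sup_z\|F(z)\| .
\]
\end{theorem}

Besides \eqref{eq:pxz}, the proof in \cite{pxz} uses the matrix Bernstein inequality for Markov chains of \cite{nsw}, a spectral gap estimate and a coupling. We replace these three inputs by a second application of Theorem~\ref{thm:main}.

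\section{Proofs}

\subsection{Proof of the Inequalities for Matrix Martingales}\label{sec:proof-mart}

We need the usual formula for the derivative of a matrix function \cite[Theorem~V.3.3]{bhatia}. If $g\in C^1(\mathbb R)$ and $A,H\in\HH^d$, then in an orthonormal eigenbasis of $A$, with eigenvalues $a_i$,
\begin{equation}\label{eq:dk}
\frac{d}{ds}\Big|_{s=0}g(A+sH)=\big(g[a_i,a_j]H_{ij}\big)_{i,j},
\qquad g[x,y]=\int_0^1g'\big(\theta x+(1-\theta)y\big)\,d\theta .
\end{equation}

\begin{lemma}[Trace Taylor Bound]\label{lem:taylor}
Let $q\ge3$, $u>0$ and $f(x)=x_+^q+(qu)^{q-1}x$. For $A,H\in\HH^d$,
\[
\Tr\big[f'(A)H\big]\le\Tr f(A+H)-\Tr f(A)\le\Tr\big[f'(A)(H+H^2/u)\big],
\]
where the lower bound holds for all $H$ and the upper bound holds when $\|H\|\le u$.
\end{lemma}

\begin{proof}
By scaling, assume $u=1$. Put $g=f'>0$ and $A_s=A+sH$, and define
\[
\varphi(s)=\Tr f(A_s),\qquad \psi(s)=\Tr[g(A_s)H^2]\ge0 .
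\]
By \eqref{eq:dk}, $\varphi'(s)=\Tr[g(A_s)H]$, and $\varphi''\ge0$ because $g'\ge0$. This gives the lower bound.

The weighted arithmetic--geometric mean inequality gives
\[
g'(x)=q(q-1)x_+^{q-2}\le(q-2)x_+^{q-1}+q^{q-1}\le g(x).
\]
Since $g'$ is convex, it follows that $0\le g[x,y]\le\frac12(g(x)+g(y))$. Now let $\|H\|\le1$, and let $K$ be $H$ or $H^2$, so that $K^2\ple H^2$. In an eigenbasis of $A_s$, with eigenvalues $a_i$,
\begin{equation}\label{eq:derivative}
\begin{aligned}
\frac{d}{ds}\Tr[g(A_s)K]=\sum_{i,j}g[a_i,a_j]H_{ij}K_{ji}
&\le\sum_{i,j}\frac{g(a_i)+g(a_j)}2\cdot\frac{|H_{ij}|^2+|K_{ij}|^2}2\\
&=\tfrac12\Tr\big[g(A_s)(H^2+K^2)\big]\le\psi(s).
\end{aligned}
\end{equation}
The two choices of $K$ give $\varphi''\le\psi$ and $\psi'\le\psi$. Hence $\varphi''(s)\le e^s\psi(0)$ for $s\ge0$, and
\[
\varphi(1)-\varphi(0)-\varphi'(0)\le\psi(0)\int_0^1(1-s)e^s\,ds=(e-2)\psi(0)\le\psi(0).\qedhere
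\]
\end{proof}

\begin{lemma}[Lenglart's Inequality \cite{lenglart}]\label{lem:lenglart}
Let $(T_k)$ be nonnegative and adapted, and let $(B_k)$ be nondecreasing and predictable, with $T_0=B_0=0$. If $\E_{k-1}T_k\le T_{k-1}+B_k-B_{k-1}$ for all $k\ge1$, then
$\E\sup_kT_k^\alpha\le3\,\E B_\infty^\alpha$ for $0<\alpha\le1/2$.
\end{lemma}

\begin{proof}
For $s>0$, consider the stopping time $\tau=\inf\{k\ge0:T_k>s\text{ or }B_{k+1}>s\}$. The hypothesis gives $\E T_{\tau\wedge n}\le\E B_{\tau\wedge n}\le\E[B_\infty\wedge s]$ for every $n$. By Markov's inequality,
\[
\PP\Big(\sup_kT_k>s\Big)\le\PP(B_\infty>s)+s^{-1}\E[B_\infty\wedge s].
\]
Integrating against $\alpha s^{\alpha-1}ds$ gives the claim, with constant $1+1/(1-\alpha)\le3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin in finite dimension and set $q=2(p\vee\log\rho)\ge4$. Replacing $M_k$ by $\operatorname{diag}(M_k,-M_k)$, we may assume $\|M_k\|=\lambda_{\max}(M_k)$. The only effect on \eqref{eq:hyp} is that the trace bound becomes $2\rho\sigma^2$.

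Write $V_k=\E_{k-1}X_k^2$, $v_k=\|\qv{M}_k\|$ and $x_k=\max_{j\le k}\|X_j\|$, with $x_0=0$. Define a predictable nondecreasing level, the clipped increment and a drift by
\[
u_k=x_{k-1}\vee\sqrt{v_k/q},\qquad
Y_k=(X_k\wedge u_k)\vee(-u_k),\qquad
R_k=\E_{k-1}\big[Y_k+Y_k^2/u_k\big].
\]
On $\{v_k=0\}$ we have $X_k=Y_k=V_k=0$ almost surely, and we read $0/0$ as $0$. The process we follow and its potential are
\[
A_k=\sum_{j=1}^k(Y_j-R_j),\qquad T_k=\Tr\,(A_k)_+^q .
\]

\medskip\noindent\textbf{Step 1: The Potential Controls the Martingale.}
Since $u_j\ge x_{j-1}$, the clipping errors telescope:
\[
X_j-Y_j\ple(\|X_j\|-x_{j-1})_+I=(x_j-x_{j-1})I .
\]
Clipping a real number $x$ to $[-u,u]$ cannot increase $x+x^2/u$, because this parabola has its minimum in $[-u,u]$. Therefore
\[
R_j\ple\E_{j-1}\big[X_j+X_j^2/u_j\big]=V_j/u_j\ple\sqrt q\;V_j/\sqrt{v_j}.
\]
As $(v_j)$ is nondecreasing, the indices $j\le k$ with $v_j\le s^2$ form an initial segment, and the sum of $V_j$ over this segment has norm at most $s^2\wedge v_k$. Hence
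\[
\sum_{j\le k}\frac{V_j}{\sqrt{v_j}}
=\int_0^\infty\sum_{j\le k:\,v_j\le s^2}V_j\;\frac{ds}{s^2}
\ple\int_0^\infty\frac{s^2\wedge v_k}{s^2}\,ds\;I=2\sqrt{v_k}\,I .
\]
Together these give $M_k\ple A_k+(x_k+2\sqrt{qv_k})I$, and so
\begin{equation}\label{eq:pathwise}
\|M_k\|\le T_k^{1/q}+x_\infty+2\sqrt{qv_\infty}.
\end{equation}

\medskip\noindent\textbf{Step 2: One Step of the Potential.}
We claim that
\begin{equation}\label{eq:onestep}
\E_{k-1}T_k\le T_{k-1}+q(qu_k)^{q-2}\Tr V_k .
\end{equation}
On $\{u_k=0\}$ we have $T_k=T_{k-1}$. Elsewhere, take $f$ from Lemma~\ref{lem:taylor} with $u=u_k$, and put $A=A_{k-1}-R_k$. Both are $\cF_{k-1}$-measurable, and $A_k=A+Y_k$. The upper bound of the lemma with $H=Y_k$, followed by the lower bound with $H=R_k$, gives
\[
\E_{k-1}\Tr f(A_k)\le\Tr f(A)+\Tr\big[f'(A)R_k\big]\le\Tr f(A_{k-1}).
\]
Separating the linear part of $f$, we obtain
\[
\E_{k-1}T_k-T_{k-1}\le(qu_k)^{q-1}\Tr\E_{k-1}[R_k-Y_k]=q(qu_k)^{q-2}\Tr\E_{k-1}Y_k^2 .
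\]
Since $Y_k^2\ple X_k^2$, this proves \eqref{eq:onestep}.

\medskip\noindent\textbf{Step 3: Moments.}
Let $B_k=\sum_{j\le k}q(qu_j)^{q-2}\Tr V_j$. This process is predictable, and
$B_\infty\le(qu_\infty)^{q-2}\cdot q\Tr\qv{M}_\infty$. With $z=\sqrt q\,\sigma+qb$, the hypotheses give
\[
\|qu_\infty\|_p\le z,\qquad \big\|q\Tr\qv{M}_\infty\big\|_{p/2}\le2\rho z^2 .
\]
H\"older's inequality with exponents $q/(q-2)$ and $q/2$ then yields $\E B_\infty^{p/q}\le(2\rho)^{p/q}z^p$. By \eqref{eq:onestep} and Lemma~\ref{lem:lenglart} with $\alpha=p/q\le1/2$,
\[
\Big\|\sup_kT_k^{1/q}\Big\|_p\le3^{1/p}(2\rho)^{1/q}z\le3^{1/2}\,2^{1/4}e^{1/2}z\le\tfrac72z .
\]
Inserting this into \eqref{eq:pathwise} gives
\[
\Big\|\sup_k\|M_k\|\Big\|_p\le\tfrac{11}2\sqrt q\,\sigma+\big(\tfrac72q+1\big)b ,
\]
which implies \eqref{eq:main}, since $\frac{11}2\sqrt2<8$ and $\frac72q+1\le4q$.

On a separable Hilbert space, take finite-rank orthogonal projections $\Pi_n\uparrow I$. Since $(\Pi_nX_k\Pi_n)^2\ple\Pi_nX_k^2\Pi_n$, the matrix martingale $(\Pi_nM_k\Pi_n)_k$ satisfies \eqref{eq:hyp} with the same $\sigma,b,\rho$. As $\|\Pi_nM_k\Pi_n\|\uparrow\|M_k\|$, monotone convergence completes the proof.
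\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
In the rectangular case, apply Theorem~\ref{thm:main} to the Hermitian dilation
$M_k=\left(\begin{smallmatrix}0&W_k\\W_k^*&0\end{smallmatrix}\right)$.
It satisfies $\|M_k\|=\|W_k\|$, $\|X_k\|=\|D_k\|$ and $\qv{M}_\infty=\operatorname{diag}(V^{(1)},V^{(2)})$. This proves (a).

For (b), we may assume that the effective ranks are finite. Suppose that $0\ple V\ple\Upsilon$ and $\big\|\|V\|\big\|_{p/2}\le\sigma^2$. By the min--max principle, the decreasingly ordered eigenvalues satisfy
\[
\lambda_j(V)\le\lambda_j(\Upsilon)\wedge\|V\|\le\big(1+\|V\|/\sigma^2\big)\big(\lambda_j(\Upsilon)\wedge\sigma^2\big).
\]
Summing over $j$ gives $\|\Tr V\|_{p/2}\le2\Tr(\Upsilon\wedge\sigma^2)\le2r(\Upsilon\wedge\sigma^2)\,\sigma^2$. Applied to $\qv{M}_\infty$, or to each of $V^{(1)}$ and $V^{(2)}$, this is the trace condition in \eqref{eq:hyp} with the stated $\rho$.
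\end{proof}

\subsection{Proof of the Inequality for Markov Chains}\label{sec:proof-markov}

Fix the initial distribution and $p\ge2$, and write $L=p\vee\log d$ and $P=Q^t$. The Poisson equation and the blocking below follow \cite{pxz}, and the idea of applying the Poisson equation again to the quadratic variation comes from \cite{durmus}. The next lemma closes this recursion by taking a supremum over a class of functions.

\begin{lemma}[Positive Sums]\label{lem:positive}
If $K$ is a measurable $\HH^d$-valued function with $0\ple K\ple I$, then for every $N\ge0$,
\[
\bigg\|\Big\|\sum_{j=0}^{N-1}K(Z_{jt})\Big\|\bigg\|_p\lesssim N\|\mu(K)\|+L .
\]
\end{lemma}

\begin{proof}
Fix $m\ge0$. Let $\mathcal K$ be the class of all such $K$ with $\|\mu(K)\|\le m$, and let $\Gamma\le N$ be the supremum of the left-hand side over $\mathcal K$. For $K\in\mathcal K$, put $G=\sum_{i\ge0}(P^iK-\mu(K))$. By \eqref{eq:mix}, $\|G\|\le8/3$ everywhere and $G-PG=K-\mu(K)$. Thus
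\[
\sum_{j=0}^{N-1}K(Z_{jt})=N\mu(K)+G(Z_0)-G(Z_{Nt})+\sum_{j=1}^N\big[G(Z_{jt})-PG(Z_{(j-1)t})\big].
\]
The last sum is a martingale. Its increments have norm at most $16/3$, and its predictable quadratic variation is at most $\sum_{j<N}P(G^2)(Z_{jt})$.

We check that $P(G^2)/16\in\mathcal K$. Clearly $0\ple P(G^2)\ple16I$. For a unit vector $w$, apply Cauchy--Schwarz to the measure $|P^i(z,\cdot)-\mu|\le P^i(z,\cdot)+\mu$. Since $K^2\ple K$, this gives
\[
\big\|\big(P^iK(z)-\mu(K)\big)w\big\|^2\le2\cdot4^{-i}\,w^*\big(P^iK(z)+\mu(K)\big)w .
\]
The right-hand side has $\mu$-integral at most $4^{1-i}m$. Minkowski's inequality in $L^2(\mu)$ now gives $\mu(\|Gw\|^2)\le16m$. Hence $\|\mu(P(G^2))\|=\|\mu(G^2)\|\le16m$, as required.

Theorem~\ref{thm:main} therefore applies with $\sigma=4\sqrt\Gamma$, $b=16/3$ and $\rho=d$. Taking the supremum over $K$ gives $\Gamma\lesssim Nm+\sqrt{L\Gamma}+L$. Since $\Gamma$ is finite, $\Gamma\lesssim Nm+L$.
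\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
By scaling, assume $\sup_z\|F(z)\|=1$. The function $G=\sum_{k\ge0}Q^kF$ satisfies $G-QG=F$ and $\|G\|\le8t/3$. Hence $M_k=S_k+G(Z_k)-G(Z_0)$ is a martingale with differences $G(Z_k)-QG(Z_{k-1})$. For the stationary chain, each difference has second moment
\[
\mu\big(G^2-(QG)^2\big)=\mu(FG+GF-F^2)=\Sigma .
\]
Let $N=\lfloor n/t\rfloor$. For any initial distribution, the martingale $(M_{jt})_{j\le N}$ has increments of norm at most $7t$. Its predictable quadratic variation is $\sum_{j<N}K(Z_{jt})$, where $K(z)$ is the expectation of $M_t^2$ for the chain started at $z$. We have $0\ple K\ple49t^2I$, and $\mu(K)=t\Sigma$ by orthogonality of martingale differences.

Applying Lemma~\ref{lem:positive} to $K/(49t^2)$, we see that this martingale satisfies \eqref{eq:hyp} with $\sigma^2\lesssim n\|\Sigma\|+Lt^2$, $b=7t$ and $\rho=d$. The result follows from Theorem~\ref{thm:main}, because $\max_{k\le n}\|S_k\|\le\max_{j\le N}\|M_{jt}\|+7t$.
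\end{proof}

\section{Concluding Remarks}\label{sec:end}

We have derived the matrix Rosenthal--Burkholder inequality of \cite{pxz} from a Taylor bound for one trace function and one stopping argument. The dimension never enters the proof except through $\Tr\qv{M}_\infty$, which is why the dimension-free form needs no separate treatment. The results of \cite{pxz} on continuous martingales and geometrically $V$-ergodic chains use the inequality only through its statement, so Theorem~\ref{thm:main} can serve as their starting point. We have not revisited those deductions, and we have not tried to optimize the constant $8$.

\end{document}
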